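\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\title{Tate Cohomology and Local Base Change via Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\Fl}{\overline{\mathbb F}_l}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kir}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\lra}{\longrightarrow}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
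  \addtocounter{footnote}{-1}%
  \endgroup
}

\begin{document}

\maketitle

\section{Introduction}
In this paper we give a short proof of Ronchetti's theorem that Tate cohomology realizes cyclic base change of prime degree $l$ for cuspidal representations of $\GL_n$ over a $p$-adic field. The proof is a comparison of two characters modulo $l$. It is the same for ramified and unramified extensions, and it needs no explicit construction of cuspidal representations. All representations of $p$-adic groups are smooth.\blfootnote{2020 \textit{Mathematics Subject Classification.} 11F70, 11S37, 22E50.}

\subsection{Motivation}
Let $\sigma$ be an automorphism of prime order $l$ of a $p$-adic reductive group $G$. The Tate cohomology of a $\sigma$-fixed mod $l$ representation of $G$ is a representation of $G^\sigma$. Treumann and Venkatesh (section 6.3 of \cite{TV}) conjectured that, up to a Frobenius twist, the two are related by Langlands functoriality. When $\sigma$ is a Galois automorphism, the functoriality in question is base change.

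Ronchetti (Theorem 1 in \cite{Ron}) proved this for cuspidal representations of $\GL_n$ of level zero and minimal-maximal type, with $n$ prime to $pl$, and conjectured it for all cuspidal representations. His proof uses Green's character formulas and the explicit local Langlands correspondence of Bushnell and Henniart, with a separate argument on the Bruhat--Tits building for ramified extensions. Dhar and Nadimpalli \cite{DN1, DN2} proved the conjecture for odd $p$ and $l$, along with an extension to generic representations. They use Rankin--Selberg $\gamma$-factors and, in \cite{DN2}, families over the integral Bernstein center. Feng \cite{F1, F2} proved general forms of the Treumann--Venkatesh conjecture by geometric methods. More recently, Cotner \cite{Cot} related Tate cohomology to twisted characters and Shintani descent for finite reductive groups, and Dhar \cite{Dh} treated level zero representations of division algebras.

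Our aim is to show that in the cuspidal case one can work directly with the character identity that defines base change for complex representations.

\subsection{Statement of results}
Let $F \supset E$ be a Galois extension of $p$-adic fields of prime degree $l \neq p$, let $\sigma$ generate $\Gal(F/E)$, and let $n \ge 1$. We write $r_l$ for reduction mod $l$ and $(\cdot)^{(l)}$ for the Frobenius twist. If $\rho$ is a Galois-invariant, integral, irreducible cuspidal $l$-adic representation of $\GL_n(F)$ and $L$ is a stable lattice in it, we put
\[ T^0(\rho) = \left( L^\sigma / (1 + \sigma + \dots + \sigma^{l-1}) L \right) \otimes_{\Zl} \Fl . \]
The action of $\sigma$ on $\rho$ and the notion of base change mod $l$ are recalled in section 2.

\begin{thm} \label{main}
Let $\pi$ and $\rho$ be integral, irreducible, cuspidal $l$-adic representations of $\GL_n(E)$ and $\GL_n(F)$, with $\rho$ Galois-invariant. Then $T^0(\rho)$ is an irreducible representation of $\GL_n(E)$ which depends only on $r_l(\rho)$. The reductions $r_l(\pi)$ and $r_l(\rho)$ are in base change if and only if
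\[ r_l(\pi)^{(l)} \cong T^0(\rho). \]
In particular $r_l(\pi)^{(l)} \cong T^0(\bc(\pi))$ whenever $\bc(\pi)$ is cuspidal, which is always the case if $l \nmid n$.
\end{thm}

There is no hypothesis on the level or on $n$, and either $p$ or $l$ may be $2$. Thus the statement contains both Theorem 1 and Conjecture 2 of \cite{Ron}.

\subsection{Overview of the paper}
Suppose that $\rho = \bc(\pi)$ and $h \in \GL_n(E)$. The norm of $h$ is $h^l$, and $\sigma$ is unipotent in characteristic $l$. This suggests the congruences
\[ \tr(h \,|\, T^0(\rho)) \equiv \tr(h\sigma \,|\, \rho) = \tr(h^l \,|\, \pi) \equiv \tr(h \,|\, \pi)^l , \]
whose middle step is the Shintani character identity. The spaces are infinite-dimensional, so we must first average over pro-$p$ subgroups. Section 3 proves the first step in averaged form, and section 4 proves the second by a count in a finite $p$-group. In section 5 we conclude by linear independence of characters.

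We quote four published theorems, all stated in section 2. None of them involves Tate cohomology, and only Deligne's theorem on the support of cuspidal characters comes from outside the sources already used in \cite{Ron}.

Several of our tools have earlier versions. Lemma \ref{restr} and the compatibility with idempotents in proposition \ref{trace} are cases of sections 3.3 and 6.2 of \cite{TV}. The Kirillov model was brought into this problem in Theorem 6 of \cite{Ron}, and \cite{DN1} notes that it gives irreducibility. For finite groups, relations between traces and Tate cohomology appear in Theorem 12 of \cite{Ron} and in \cite{Cot}. The count in section 4 is of the kind that underlies the Glauberman correspondence \cite{Gl}. Related averaging arguments for $p$-adic groups appear in \cite{GV}, \cite{Sch} and \cite{Ya}. Our contribution is to combine these ideas on the $p$-adic group itself.

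\section{Notation}
Put $G = \GL_n(F)$ and $H = G^\sigma = \GL_n(E)$. We fix an isomorphism $\Ql \cong \mathbb C$ and write $\m$ for the maximal ideal of $\Zl$. A lattice in a $\Ql$-vector space is the $\Zl$-span of a basis. A representation is integral if it has a stable lattice $L$, and $r_l$ denotes the semisimplification of $L/\m L$. The Frobenius twist $V^{(l)}$ is the extension of scalars of $V$ along $x \mapsto x^l$, so it raises traces to the $l$-th power. For a $\langle \sigma \rangle$-module $M$ we put
\[ N = 1 + \sigma + \dots + \sigma^{l-1}, \qquad T^0(M) = M^\sigma / NM. \]

The letter $K$ always denotes a $\sigma$-stable open pro-$p$ subgroup of $G$. The operators $e_K$ and $e_{K^\sigma}$ of averaging over $K$ and $K^\sigma$ have coefficients in $\mathbb Z[1/p]$. Hence they preserve stable lattices, and traces such as that of $g e_K$ on an admissible representation are compatible with reduction mod $l$. We use two elementary facts.
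\begin{enumerate}
\item[(a)] A $\sigma$-stable coset of a $\sigma$-stable pro-$p$ subgroup of $G$ meets $H$. Indeed, an automorphism of order dividing $l$ of a set of $p$-power size has a fixed point, and one passes to the limit.
\item[(b)] A $\sigma$-stable subgroup $J \subset G$ which is compact modulo the center normalizes arbitrarily small $K$. Indeed, one can intersect the $J$-conjugates of a principal congruence subgroup.
\end{enumerate}

Let $U$ be the group of upper unitriangular matrices and $P$ the mirabolic subgroup, of matrices with last row $(0, \dots, 0, 1)$. Fix a nontrivial character $\psi_0 : E \to \Zl^*$ and put $\psi(u) = \psi_0(\mathrm{Tr}_{F/E} \sum_i u_{i,i+1})$. This character of $U(F)$ is $\sigma$-invariant, and it is nondegenerate on both $U(F)$ and $U(E)$. For $\kappa \in \{E, F\}$ and $R \in \{\Ql, \Zl, \Fl\}$, let $\Kir_\kappa(R)$ be the space of $R$-valued functions $\cInd_{U(\kappa)}^{P(\kappa)} \psi$.

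\begin{thm}[Kirillov model, see III.1.1 in \cite{V}] \label{kirillov}
For $R = \Ql$ or $\Fl$, the representation $\Kir_\kappa(R)$ is irreducible, and $f \mapsto f(1)$ is its only $(U(\kappa), \psi)$-equivariant functional up to scalars. Every irreducible cuspidal $R$-representation of $\GL_n(\kappa)$ restricts to $\Kir_\kappa(R)$ on $P(\kappa)$. If an irreducible cuspidal $l$-adic representation is integral, its reduction is irreducible and cuspidal.
\end{thm}

Let $\rho$ be an irreducible cuspidal $l$-adic representation of $G$ which is Galois-invariant, that is, $\rho \cong \rho \circ \sigma$. We realize it on $\Kir_F(\Ql)$. By Schur's lemma for $P(F)$, any intertwiner from $\rho$ to $\rho \circ \sigma$ is a multiple of the operator
\[ (\sigma f)(x) = f(\sigma^{-1} x). \]
So this operator extends $\rho$ to $G \rtimes \langle \sigma \rangle$, and we always use this extension. It fixes the Whittaker functional, which is the normalization of \cite{AC}.

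\begin{defn}[Base change, as in \cite{Ron}]
Let $\LL_E$ and $\LL_F$ denote the local Langlands correspondences, with values in representations of the Weil groups $W(E)$ and $W(F)$. For an irreducible cuspidal $l$-adic representation $\pi$ of $H$, the representation $\bc(\pi)$ of $G$ is the one with parameter $\LL_E(\pi)|_{W(F)}$. Two irreducible cuspidal mod $l$ representations of $H$ and $G$ are \emph{in base change} if they have cuspidal $l$-adic lifts $\pi$ and $\rho$ with $r_l(\LL_E(\pi)|_{W(F)}) \cong r_l(\LL_F(\rho))$.
\end{defn}

The next theorem shows that the last condition does not depend on the lifts.

\begin{thm}[Vign\'eras \cite{Vig}, see also the main theorem of \cite{BH}] \label{congr}
Let $\pi, \pi'$ be irreducible cuspidal $l$-adic representations of $\GL_n(\kappa)$. Then $\pi$ is integral if and only if $\LL_\kappa(\pi)$ is. If $\pi$ and $\pi'$ are integral, then $r_l(\pi) \cong r_l(\pi')$ if and only if $r_l(\LL_\kappa(\pi)) \cong r_l(\LL_\kappa(\pi'))$.
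\end{thm}

The two remaining results concern complex representations only.

\begin{thm}[Arthur--Clozel, chapter 1, sections 2 and 6 of \cite{AC}] \label{shintani}
Let $\rho$ be a Galois-invariant irreducible cuspidal representation of $G$. Then $\rho = \bc(\pi)$ for some irreducible cuspidal $\pi$. For any such $\pi$, the distributions $\varphi \mapsto \tr(\rho(\varphi) \sigma)$ on $G$ and $\varphi \mapsto \tr \pi(\varphi)$ on $H$ are given by locally integrable functions $\Theta_{\rho, \sigma}$ and $\Theta_\pi$, and
\[ \Theta_{\rho, \sigma}(g) = \Theta_\pi(x) \]
whenever the norm $g \, \sigma(g) \cdots \sigma^{l-1}(g)$ is conjugate in $G$ to a regular semisimple element $x \in H$.
\end{thm}

In \cite{AC} this identity is the definition of base change. Its agreement with restriction of parameters is part of the local Langlands correspondence (lemma VII.2.6 in \cite{HT}).

Finally, let $C \subset G$ be the set of elements that generate a subgroup which is relatively compact modulo the center. Equivalently, all their eigenvalues have the same absolute value, so $C$ is open and closed.

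\begin{thm}[Deligne \cite{De}] \label{deligne}
The distribution character of an irreducible cuspidal complex representation of $G$ (resp.\ $H$) is supported in $C$ (resp.\ $C \cap H$).
\end{thm}

\section{The character of Tate cohomology}
In this section $\rho$ is as in theorem \ref{main}, realized on $\Kir_F(\Ql)$. We first identify its lattices.

\begin{lem} \label{lattice}
Every $G$-stable lattice $L$ in $\rho$ is a scalar multiple of $\Kir_F(\Zl)$. In particular $L$ is $\sigma$-stable, and $r_l(\rho)$ is realized on $\Kir_F(\Fl)$.
\end{lem}
\begin{proof}
Put $\lambda(f) = f(1)$. An element of $L \cap \ker \lambda$ vanishes in the $(U(F),\psi)$-coinvariants of $\rho$, so its $\psi$-average over some compact open subgroup of $U(F)$ is zero. That subgroup is pro-$p$, so the element is killed by the Whittaker functional of $L/\m L$. This functional is nonzero, whence $\lambda(L) \neq \m \lambda(L)$. As $\Zl$ is a valuation ring, $\lambda(L)$ is principal, and after scaling $\lambda(L) = \Zl$.

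Now $L \subset \Kir_F(\Zl)$. The induced $P(F)$-map $L/\m L \to \Kir_F(\Fl)$ is nonzero, hence bijective by theorem \ref{kirillov}. So every $f \in L \setminus \m L$ takes a unit value. Every vector of $\rho$ is a multiple $cf$ of such an $f$, and $cf \in \Kir_F(\Zl)$ forces $c \in \Zl$.
\end{proof}

\begin{lem} \label{restr}
For $R = \Zl$ or $\Fl$, restriction of functions to $P(E)$ induces an isomorphism
\[ T^0(\Kir_F(R)) \cong \Kir_E(R) / l \, \Kir_E(R). \]
\end{lem}
\begin{proof}
Let $X = U(F) \backslash P(F)$. As $U(F)$ is an increasing union of $\sigma$-stable pro-$p$ groups, fact (a) gives $X^\sigma = U(E) \backslash P(E)$.

An invariant function $f$ which vanishes on $P(E)$ is a norm. Indeed, its support in $X$ is a compact open set on which $\langle \sigma \rangle$ acts freely. It therefore has a compact open fundamental domain $S$, and $f = N(1_S f)$.

Any $w \in \Kir_E(R)$ extends to some $f \in \Kir_F(R)$, because $X^\sigma$ is closed in $X$. The subset of $X$ where the functions $\sigma^i f$ do not all agree is compact, open, $\sigma$-stable and disjoint from $X^\sigma$. Replacing $f$ by $0$ on this subset gives an invariant extension of $w$. Moreover $Nf$ restricts to $lw$, so the map of the lemma is well defined and onto. If an invariant $f'$ restricts to $lw$, then $f' - Nf$ vanishes on $P(E)$, so $f'$ is a norm.
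\end{proof}

From now on we write $V = \Kir_F(\Fl)$ for the space of $r_l(\rho)$. By the two lemmas, the natural $H$-map $T^0(\rho) \to T^0(V)$ is an isomorphism, and both sides restrict to $\Kir_E(\Fl)$ on $P(E)$. Hence $T^0(\rho)$ is irreducible. It depends only on $r_l(\rho)$, since $\Fl$ has no nontrivial $l$-th roots of unity and so $V$ has only one extension to $G \rtimes \langle \sigma \rangle$. This proves the first assertion of theorem \ref{main}.

\begin{rem}
The other extensions of $\rho$ are given by $\zeta \sigma$, with $\zeta \ne 1$ an $l$-th root of unity, and they all induce the same action on $V$. On $L$ itself the normalization matters: a function fixed by $\zeta\sigma$ vanishes on $P(E)$, so it is a norm for $\zeta\sigma$ by the argument above. Thus the independence of the intertwiner stated in Lemma 5 of \cite{Ron} should be understood as a statement about $T^0(V)$.
\end{rem}

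\begin{prop} \label{trace}
The representation $T^0(\rho)$ is admissible, and for all $h \in H$ and all $K$ we have
\[ \tr(h e_{K^\sigma} \,|\, T^0(\rho)) = \tr(h e_K \,|\, V) = \tr(h e_K \sigma \,|\, V). \]
\end{prop}
\begin{proof}
The operator $e_K$ commutes with $\sigma$, and we claim that it acts on $T^0(V)$ as $e_{K^\sigma}$. Let $v \in V^\sigma$ be fixed by a $\sigma$-stable open normal subgroup $K' \subset K$, and put $Q = K/K'$. The free $\sigma$-orbits in $Q$ contribute norms to $\sum_{k \in Q} kv$, and $|Q| \equiv |Q^\sigma| \pmod l$. Since $Q^\sigma$ is the image of $K^\sigma$ by (a), the claim follows. In particular $e_{K^\sigma}$ has finite rank on $T^0(V)$.

Put $A = h e_K$ and $D = \sigma - 1$. On $V$, the operator $A$ has finite rank and commutes with $D$, and we have $D^{l-1} = N$ and $D^l = 0$. Functions in $DV$ vanish on $P(E)$, so lemma \ref{restr} gives $V^\sigma \cap DV \subset NV$. Hence for $1 \le i \le l-1$ the map $D^i$ induces an isomorphism
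\[ \ker D^{i+1} / \ker D^i \; \cong \; V^\sigma \cap D^i V = NV. \]
Adding traces along the filtration by the $\ker D^i$, we get
\[ \tr(A \,|\, V) = \tr(A \,|\, V^\sigma) + (l-1) \tr(A \,|\, NV) = \tr(A \,|\, T^0(V)). \]
This is the first equality. The second holds because $AD$ is nilpotent.
\end{proof}

\section{Averaging the Shintani identity}
The next result is an equality in characteristic zero.

\begin{prop} \label{average}
Let $\rho = \bc(\pi)$ be as in theorem \ref{shintani}. Suppose that $s \in H$ normalizes $K$, and that $s^d \in E^* K$ for some $d \geq 1$ prime to $l$. Then
\[ \tr(s e_K \sigma \,|\, \rho) = \tr(s^l e_{K^\sigma} \,|\, \pi). \]
\end{prop}
\begin{proof}
Give each coset of a compact group its invariant probability measure. We claim that the two maps
\[ c : K \times sK^\sigma \lra sK, \quad (k,y) \mapsto k y \sigma(k)^{-1} \qquad \text{and} \qquad sK^\sigma \lra s^l K^\sigma, \quad y \mapsto y^l \]
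push the measure of the source forward to that of the target.

By (b), it suffices to check this modulo a $\sigma$-stable open subgroup $K' \subset K$ which is normal in $E^* \langle s \rangle K$. Put $Q = K/K'$, so that $Q^\sigma$ is the image of $K^\sigma$ by (a). Write $s^d \in z_0 K$ with $z_0 \in E^*$, and put $m = d|Q|$ and $z = z_0^{|Q|}$. Then $m$ is prime to $l$, and
\[ y^m = z \quad \text{for all } y \in sQ. \]
So $y^l$ determines $y$, and the second map is a bijection $sQ^\sigma \to s^l Q^\sigma$. For the first map, let $k \in Q$ and $y \in sQ^\sigma$. In the semidirect product with $\langle \sigma \rangle$ we have
\[ (c(k,y) \, \sigma)^m = k (y \sigma)^m k^{-1} = z \cdot k \sigma^m k^{-1}. \]
As $\sigma^m$ generates $\langle \sigma \rangle$, the element $c(k,y)$ determines the coset $kQ^\sigma$. Together with $k$, it also determines $y$. Each fiber of $c$ therefore has at most $|Q^\sigma|$ elements. The source has $|Q| |Q^\sigma|$ elements and the target has $|Q|$, so each fiber has exactly $|Q^\sigma|$ elements. This proves the claim.

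The norm of $c(k,y)$ is $k y^l k^{-1}$, and by the claim $y^l$ is regular semisimple for almost every $y$. Theorem \ref{shintani} now gives
\[ \int_{sK} \Theta_{\rho, \sigma} = \int_{K \times sK^\sigma} \Theta_{\rho, \sigma} \circ c = \int_{sK^\sigma} \Theta_\pi(y^l) \, dy = \int_{s^l K^\sigma} \Theta_\pi . \]
The outer terms are the two traces in the statement.
\end{proof}

\section{The correspondence via Tate cohomology}
We first treat a pair which is in base change in characteristic zero.

\begin{thm} \label{exact}
If $\pi$ and $\rho$ are as in theorem \ref{main} and $\rho = \bc(\pi)$, then $T^0(\rho) \cong r_l(\pi)^{(l)}$.
\end{thm}
\begin{proof}
Both representations are irreducible and admissible, so it suffices to show that their distribution characters agree. Indeed, their fixed vectors under a small open pro-$p$ subgroup are then simple finite-dimensional Hecke modules with the same traces, and over any algebraically closed field such modules are isomorphic.

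Equality of distributions can be checked on an open cover. We cover $H$ by $H \setminus C$ and by the open subgroups $J \supset E^*$ which are compact modulo $E^*$. These sets do cover $H$: by (b), any $h \in C \cap H$ normalizes some $K$, and so lies in $J = E^* \langle h \rangle K^\sigma$. On each set we verify
\begin{equation} \label{goal}
\tr(h e_{K^\sigma} \,|\, T^0(\rho)) = \tr(h e_{K^\sigma} \,|\, r_l(\pi))^l
\end{equation}
for a family of measures $h e_{K^\sigma}$ which spans the test functions supported there.

On $H \setminus C$ we may take $K$ so small that $hK$ misses $C$. By theorem \ref{deligne}, the traces of $h e_K$ on $\rho$ and of $h e_{K^\sigma}$ on $\pi$ are zero. By proposition \ref{trace}, both sides of (\ref{goal}) then vanish.

On $J$ we may take $h \in J$ and, by (b), $K$ normalized by $J$ with $K^\sigma \subset J$. The group $J/E^*K^\sigma$ is finite, so some power $s = h^{l^a}$ has order prime to $l$ in it. Recall that $\tr(A^l) = \tr(A)^l$ in characteristic $l$. Using proposition \ref{trace} and the reduction of proposition \ref{average}, we obtain
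\begin{align*}
\tr(h e_{K^\sigma} \,|\, T^0(\rho))^{l^a} &= \tr(s e_{K^\sigma} \,|\, T^0(\rho)) = \tr(s e_K \sigma \,|\, V) \\
&= \tr(s^l e_{K^\sigma} \,|\, r_l(\pi)) = \tr(h e_{K^\sigma} \,|\, r_l(\pi))^{l^{a+1}}.
\end{align*}
Taking $l^a$-th roots in $\Fl$ gives (\ref{goal}).
\end{proof}

It remains to pass to base change mod $l$.

\begin{proof}[Proof of theorem \ref{main}]
The first assertion was proved in section 3. By theorem \ref{shintani} we can write $\rho = \bc(\pi_0)$ with $\pi_0$ cuspidal. Its parameter is integral on the finite index subgroup $W(F)$, hence integral, and so $\pi_0$ is integral by theorem \ref{congr}. Put $\phi = r_l(\LL_E(\pi))$ and $\phi_0 = r_l(\LL_E(\pi_0))$.

By definition, $r_l(\pi)$ and $r_l(\rho)$ are in base change exactly when the restrictions of $\phi$ and $\phi_0$ to $W(F)$ have the same semisimplification. This is equivalent to $\phi \cong \phi_0$. Indeed, for $w \in W(E)$ we have $w^l \in W(F)$, and in characteristic $l$ the eigenvalues of $w^l$ determine those of $w$, so the Brauer--Nesbitt theorem applies. By theorems \ref{congr} and \ref{exact},
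\[ \phi \cong \phi_0 \iff r_l(\pi) \cong r_l(\pi_0) \iff r_l(\pi)^{(l)} \cong T^0(\rho). \]

Finally, $\bc(\pi)$ is integral and Galois-invariant, so theorem \ref{exact} applies to it whenever it is cuspidal. If it is not cuspidal, then $\LL_E(\pi)|_{W(F)}$ is reducible. By Clifford theory $\LL_E(\pi)$ is then induced from $W(F)$, which forces $l \mid n$.
\end{proof}

\end{document}
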